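\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=1.22in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\dfn}[1]{\textbf{\boldmath{#1}}}
\newtheorem{de}{Definition}[section]
\newtheorem{lem}[de]{Lemma}
\newtheorem{prop}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem{thm}[de]{Theorem}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Theorem \ref{thm:connection}}
\newtheorem*{introC}{Theorem \ref{thm:concordance}}
\newtheorem*{introD}{Theorems \ref{thm:indiscrete} and \ref{thm:component}}
\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}
\newtheorem{ex}[de]{Example}

\DeclareMathOperator{\Prin}{Prin}
\DeclareMathOperator{\Conc}{Conc}
\DeclareMathOperator{\Paths}{Paths}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
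\DeclareMathOperator{\Diff}{Diff}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\jj}{\hat{\jmath}}

\title{Smooth classifying spaces without numerability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christensen and Wu classified the $D$-numerable principal bundles of a
diffeological group $G$ by smooth homotopy classes of maps to Milnor's space $BG$.
We replace numerability by a necessary and sufficient condition.
For each cardinal $\kappa$ we construct a space $B_\kappa G$, with $B_1G=BG$,
which classifies all homotopy invariant bundles over bases with at most $\kappa$
points. For a regular Lie group, we show that these are exactly the bundles that
admit a connection. A second space classifies all principal bundles over such bases
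up to concordance. We prove that the cardinal bound in the first result can be
dropped only when $G$ is indiscrete, and in the second only when there is nothing to
classify. We also construct a principal circle bundle over Hilbert space which is
not locally trivial.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a diffeological group. The main theorem of Christensen and
Wu~\cite[Theorem~5.10]{CW} gives, for each diffeological space $B$, a bijection
\[
  [B,BG]\cong\Prin_G^D(B)
\]
between smooth homotopy classes of maps into Milnor's classifying space and
isomorphism classes of $D$-numerable principal $G$-bundles. They also show that some
hypothesis on the bundles is needed. But numerability excludes many of the bundles for
which diffeology was designed. For instance, it excludes every non-trivial bundle over
an irrational torus, including the universal covering. In this paper, we determine how
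far the theorem extends.

Call a principal bundle \emph{homotopy invariant} if its pullbacks along any two
smoothly homotopic maps are isomorphic, and write $\Prin_G^h(B)$ for the set of
isomorphism classes of such bundles. Only these bundles can be classified by homotopy
classes of maps, and our main result is that all of them can. For each cardinal
$\kappa\geq1$, we define a class $\Prin_G^\kappa$ of \emph{$\kappa$-numerable} bundles
and a bundle $E_\kappa G\to B_\kappa G$ with smoothly contractible total space, and we
prove:

\begin{introA}
Let $G$ be any diffeological group and $B$ any diffeological space.
\begin{enumerate}
\item Pullback gives a natural bijection $[B,B_\kappa G]\to\Prin_G^\kappa(B)$.
\item We have
$\Prin_G^D(B)=\Prin_G^1(B)\subseteq\Prin_G^\kappa(B)\subseteq\Prin_G^h(B)$,
and the last inclusion is an equality if $|B|\leq\kappa$.
\item Every natural transformation $[-,X]\to\Prin_G(-)$ takes values in
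$\Prin_G^\kappa$ for some $\kappa$.
\end{enumerate}
\end{introA}

The case $\kappa=1$ is the theorem of~\cite{CW}, and part (3) says that every class of
bundles having a classifying space lies within one of ours. The cardinality $\cc$ of
the continuum is enough for most purposes. It covers finite-dimensional manifolds,
their mapping spaces and diffeomorphism groups, and all subspaces and quotients of
these.

For Lie groups, homotopy invariance turns out to be a familiar condition:

\begin{introB}
If $G$ is a regular Lie group, then a principal $G$-bundle over a diffeological space
is homotopy invariant if and only if it admits a connection form.
\end{introB}

So $B_\kappa G$ classifies the bundles that admit a connection. If isomorphism is
weakened to concordance, then no condition on the bundles is needed at all:

\begin{introC}
For each diffeological group $G$ and each $\kappa\geq\cc$, there is a space
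$C_\kappa G$ such that $[B,C_\kappa G]$ is in natural bijection with the set of
concordance classes of all principal $G$-bundles over $B$, whenever $|B|\leq\kappa$.
\end{introC}

One would like to remove the cardinal from these statements, and to know when homotopy
invariance is automatic. We settle both questions.

\begin{introD}
A single space classifies the homotopy invariant principal $G$-bundles over all bases
if and only if $G$ is indiscrete. Every principal $G$-bundle is homotopy invariant if
and only if the identity path component of $G$ is indiscrete.
\end{introD}

Thus, even double coverings have no classifying space that works for all bases.
Likewise, a single space classifies the concordance classes over all bases only if
every $G$-bundle is concordant to a trivial one (Corollary~\ref{cor:no-concordance}).
Our spaces are very large, and Proposition~\ref{prop:size} shows that this is
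unavoidable. Finally, the hypothesis of homotopy invariance is needed even for
$G=U(1)$ and $B=\ell^2$ (Theorem~\ref{thm:hilbert}).

\smallskip
\textbf{Future work}:
We do not have an intrinsic description of the groups for which every bundle is
concordant to a trivial one. We also do not know whether Theorem~\ref{thm:hilbert} has
an analog over nuclear Fr\'echet manifolds, such as loop spaces.

\smallskip
\textbf{Relationship to other work}:
The classification theorems of Magnot and Watts~\cite{MW}, and the recent ones of
Magnot~\cite{Ma2} for spherical models of Milnor's construction, concern $D$-numerable
bundles. For arbitrary bundles, Kihara~\cite{K2} constructs characteristic classes,
and Minichiello~\cite{Min} gives a classification by maps to a stack. Neither gives a
classification by homotopy classes of maps to a diffeological space.

Iglesias-Zemmour~\cite[8.32--8.34]{I} proved that a connection, in his path-lifting
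sense, implies homotopy invariance. Passing between connection forms and well-behaved
horizontal lifts is also known~\cite{SW,Ma1}. What is new in
Theorem~\ref{thm:connection} is that a bare isomorphism of pullbacks, with no
compatibility with concatenation or reparametrization, already produces a connection.

Several of our tools are classical. Proposition~\ref{prop:local} is a smooth analog of
Hurewicz's uniformization theorem~\cite{H,Do}. The join is due to Milnor~\cite{Mi},
joins of more general $G$-spaces were used by tom Dieck~\cite{tD}, and the proof of
Proposition~\ref{prop:join} follows~\cite{Do} and~\cite[Section~5]{CW}.
Lemma~\ref{lem:ramsey} is a standard diagonal argument, of the kind used for
topological spaces by Ne\v set\v ril and R\"odl~\cite{NR}. The appendix is based on
Ribe's space~\cite{R} and the usual averaging argument for twisted sums.

\smallskip
\textbf{Organization}:
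Section~\ref{se:background} collects the facts we use. Section~\ref{se:invariant}
studies homotopy invariance, and Section~\ref{se:classify} proves the classification
theorems. Section~\ref{se:no} shows that they are sharp. Section~\ref{se:vb} treats
fiber bundles and vector bundles, and Appendix~\ref{se:hilbert} contains the example
over $\ell^2$.

\smallskip
\textbf{Conventions}:
A \emph{map} is smooth, while a \emph{function} need not be. Homotopies are smooth and
parametrized by $\R$. Lie groups are those of~\cite{KM}; the regular ones include all
finite-dimensional Lie groups and the diffeomorphism groups of compact manifolds. We fix
a smooth $\phi:\R\to\R$ which vanishes on $(-\infty,0]$ and is positive elsewhere. We
also fix a smooth $\chi:\R\to[0,1]$ with $0\leq\chi'\leq2$ which is $0$ near
$(-\infty,0]$ and $1$ near $[1,\infty)$.

\section{Background on diffeological bundles}\label{se:background}

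We use the terminology of~\cite{CW}. In particular, a principal bundle is only required
to be locally trivial after pullback along plots, and $\Prin_G(B)$ is the set of
isomorphism classes of all principal $G$-bundles over $B$. A smooth partition of unity
has supports which are locally finite in the $D$-topology. A bundle is $D$-numerable if
it has a trivializing $D$-open cover with a subordinate smooth partition of unity.

We use the following facts freely; see~\cite[8.10--8.19]{I}
and~\cite[Sections~2 and~6]{CW}.
\begin{itemize}
\item Let $G$ act smoothly and freely on the right of $P$, and let $\pi:P\to B$ be a
subduction whose fibers are the orbits. Then $\pi$ is principal if and only if the
\dfn{division} $\delta:P\times_BP\to G$, defined by $x\cdot\delta(x,y)=y$, is smooth.
\item An equivariant map $P'\to P$ of principal bundles, covering $f$, gives an
isomorphism $P'\cong f^*P$. A principal bundle with a smooth section is trivial.
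\item Principal bundles over $\R^n$ are trivial, so every plot $\R^n\to B$ lifts to $P$.
\item For a smooth homomorphism $H\to G$, the extension $P\mapsto P\times_HG$ takes
principal $H$-bundles to principal $G$-bundles and commutes with pullback.
\end{itemize}
We also need the following combination of~\cite[Lemmas~4.2 and~4.3]{CW}.

\begin{lem}\label{lem:partition}
Let $\{\rho_i\}$ be a smooth partition of unity on $B$. There is a smooth partition of
unity subordinate to the cover by the sets $\{\rho_i>0\}$. There is also a countable
one, $\{\mu_n\}_{n\in\N}$, with $\supp(\mu_n)\subseteq W_n$, where $W_n$ is a disjoint
union of $D$-open sets each contained in some $\{\rho_i>0\}$.
\end{lem}

\section{Homotopy invariant bundles and connections}\label{se:invariant}

\subsection{Transports}

Let $\Paths(B):=C^\infty(\R,B)$, with evaluation maps $\ev_t:\Paths(B)\to B$.

\begin{de}
A principal $G$-bundle $P\to B$ is \dfn{homotopy invariant} if $f^*P\cong g^*P$ for
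every diffeological space $Y$ and all homotopic maps $f,g:Y\to B$.

A \dfn{transport} on $P$ is an isomorphism $\tau:\ev_0^*P\to\ev_1^*P$ of principal
bundles over $\Paths(B)$ such that $\tau_\gamma:P_{\gamma(0)}\to P_{\gamma(1)}$ is the
identity whenever $\gamma$ is constant.
\end{de}

\begin{lem}\label{lem:transport}
A principal bundle is homotopy invariant if and only if it has a transport. Homotopy
invariance is preserved by pullbacks, disjoint unions and extension of the structure
group.
\end{lem}

\begin{proof}
Since $\ev_0\simeq\ev_1$, homotopy invariance gives an isomorphism
$\tau:\ev_0^*P\to\ev_1^*P$. Replacing $\tau_\gamma$ by $\tau_\gamma\circ\tau_c^{-1}$,
where $c$ is the constant path at $\gamma(0)$, gives a transport. Conversely, a homotopy
from $f$ to $g$ is a map $Y\to\Paths(B)$, and a transport pulls back along it to an
isomorphism $f^*P\cong g^*P$. The claim about disjoint unions holds because $\Paths$
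preserves them. The other two claims follow from the definition.
\end{proof}

The next result shows that homotopy invariance is a local property. The difficulty is
to subdivide a path in a way that depends smoothly on the path, and we do this using an
energy functional. For bundles that are trivial over each $U_i$, this gives a short
proof of~\cite[Corollary~4.14]{CW} which avoids the appendix of that paper.

\begin{prop}\label{prop:local}
Let $P\to B$ be a principal $G$-bundle and let $\{\rho_i\}_{i\in I}$ be a smooth
partition of unity on $B$. If $P$ is homotopy invariant over each
$U_i:=\{\rho_i>0\}$, then $P$ is homotopy invariant.
\end{prop}

\begin{proof}
Choose a total order on $I$ and a transport $\tau^i$ over each $U_i$. Put
$f_i:=\rho_i/\sum_l\rho_l^2$. Since $\sum_l\rho_l^2\leq\max_l\rho_l$, we have
$\max_if_i\geq1$ at each point. So we can normalize the functions $\phi(f_i-1/2)$ to
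get a smooth partition of unity $\{\mu_i\}$. For a path $\gamma$ and $k\in\N$, define
\[
 \mathcal E(\gamma):=\sum_i\int_0^1\big((f_i\circ\gamma)'(t)\big)^2\,dt,\qquad
 h(\gamma):=\frac1{32(1+\mathcal E(\gamma))},\qquad t_k:=\chi(kh(\gamma)).
\]
If $\Gamma:U\times\R\to B$ is smooth, then by compactness each $u\in U$ has a
neighbourhood $V$ such that only finitely many $f_i\circ\Gamma$ are non-zero on
$V\times[-1,2]$. So $\mathcal E$, $h$ and the $t_k$ are smooth on $\Paths(B)$. We have
$t_0=0$, $0\leq t_{k+1}-t_k\leq2h$, and $t_k=1$ once $kh\geq1$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{eq:energy}
 |f_i(\gamma(t))-f_i(\gamma(t_k))|\leq\sqrt{2h\mathcal E}\leq1/4
 \qquad\text{for }t\in[t_k,t_{k+1}].
\end{equation}

Divide $[t_k,t_{k+1}]$ into the intervals $[a_{ki},b_{ki}]$, where
\[
 a_{ki}:=t_k+(t_{k+1}-t_k)\sum_{l<i}\mu_l(\gamma(t_k)),\qquad
 b_{ki}:=t_k+(t_{k+1}-t_k)\sum_{l\leq i}\mu_l(\gamma(t_k)).
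\]
The path $\gamma_{ki}(s):=\gamma(a_{ki}+\chi(s)(b_{ki}-a_{ki}))$ depends smoothly on
$\gamma$. Define $\tau^{ki}_\gamma:P_{\gamma(a_{ki})}\to P_{\gamma(b_{ki})}$ by
\[
 \tau^{ki}_\gamma:=\begin{cases}
  \tau^i_{\gamma_{ki}},&\text{if }f_i(\gamma(t_k))>1/4,\\
  \text{the identity},&\text{if }f_i(\gamma(t_k))<1/2.
 \end{cases}
\]
In the first case, $\gamma_{ki}$ lies in $U_i$ by~\eqref{eq:energy}. In the second,
$a_{ki}=b_{ki}$ and $\gamma_{ki}$ is constant. So the two formulas agree where both
apply. Both conditions are $D$-open, so $\tau^{ki}$ is smooth. It is the identity
whenever $\gamma_{ki}$ is constant.

Let $\tau_\gamma$ be the composite of the $\tau^{ki}_\gamma$, applied in the
lexicographic order on $\N\times I$. Locally on any plot of $\Paths(B)$, there is a
fixed finite set of pairs $(k,i)$ outside of which $a_{ki}=b_{ki}$, and the intervals
indexed by this set run end to end from $0$ to $1$. So $\tau$ is locally a finite
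composite of smooth isomorphisms, and it is a transport.
\end{proof}

Write $G_0$ for the path component of $e$ in $G$, with the sub-diffeology. Recall that
a diffeological space is \dfn{indiscrete} if every function from an open subset of a
Euclidean space into it is a plot.

\begin{prop}\label{prop:covering}
If $G_0$ is indiscrete, for example if $G$ is discrete, then every principal $G$-bundle
$P\to B$ is homotopy invariant.
\end{prop}

\begin{proof}
For each path $\gamma$, choose a lift $q_\gamma:\R\to P$, constant if $\gamma$ is, and
set $\tau_\gamma(q_\gamma(0)g):=q_\gamma(1)g$. Given $\Gamma:\R^n\times\R\to B$, choose
a lift $q$. Then $q_{\Gamma(u,\cdot)}(t)=q(u,t)k_u(t)$ for a path $k_u$ in $G$, and so
$\tau_{\Gamma(u,\cdot)}(q(u,0))=q(u,1)k_u(1)k_u(0)^{-1}$. The function
$u\mapsto k_u(1)k_u(0)^{-1}$ takes values in $G_0$, so it is smooth. Hence $\tau$ is a
transport.
\end{proof}

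\subsection{Connections}

Let $G$ be a Lie group with Lie algebra $\mathfrak g$. A \dfn{connection form} on a
principal $G$-bundle $P$ assigns to each plot $q:U\to P$ a $\mathfrak g$-valued
$1$-form $\omega_q$ on $U$, in such a way that
\begin{equation}\label{eq:connection}
 \omega_{q\circ f}=f^*\omega_q\qquad\text{and}\qquad
 \omega_{qg}=\Ad(g^{-1})\omega_q+g^{-1}dg
\end{equation}
for all smooth $f:V\to U$ and $g:U\to G$. The group $G$ is \dfn{regular} if, for each
path $\xi$ in $\mathfrak g$, the equation $g'g^{-1}=\xi$, $g(0)=e$ has a solution which
depends smoothly on $\xi$. The solution is unique~\cite[Section~38]{KM}.

\begin{thm}\label{thm:connection}
If $G$ is a regular Lie group, then a principal $G$-bundle $P\to B$ is homotopy
invariant if and only if it admits a connection form.
\end{thm}

\begin{proof}
Suppose that $\omega$ is a connection form, and call a path $q$ in $P$ horizontal if
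$\omega_q=0$. For any $q$, the path $qg$ is horizontal exactly when
$g'g^{-1}=-\omega_q(\partial_t)$. So each path in $B$ has a unique horizontal lift with
a given initial point, and these lifts are equivariant. They depend smoothly on the
data, since maps $\R^n\times\R\to B$ lift to $P$ and $G$ is regular. Constant paths are
horizontal, so evaluating the lifts at $1$ gives a transport.

Conversely, let $\tau$ be a transport. Define a smooth map $w:\Paths(P)\to G$ by
$q(1)=\tau_{\pi\circ q}(q(0))\cdot w(q)$. It sends constant paths to $e$, and for a
path $g$ in $G$ we have
\begin{equation}\label{eq:gauge}
 w(qg)=g(0)^{-1}w(q)g(1).
\end{equation}
For a plot $q:U\to P$ with $U\subseteq\R^n$, put
\[
 W_q(u,v):=w\big(t\mapsto q(u+\chi(t)v)\big).
\]
This is defined and smooth near $U\times\{0\}$ in $U\times\R^n$, and $W_q(u,0)=e$. Let
$\omega_q(u):\R^n\to\mathfrak g$ be its derivative in $v$ at $v=0$. Then $\omega_q$ is a
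smooth $1$-form. By~\eqref{eq:gauge}, $W_{qg}(u,v)=g(u)^{-1}W_q(u,v)g(u+v)$, and
differentiating gives the second identity in~\eqref{eq:connection}.

For the first identity, fix $f:V\to U$, a point $x\in V$ and a vector $v$. For small
$y$, write $f(x+y)=f(x)+L(y)y$ with $L$ smooth and $L(0)=df_x$. For $(r,s)$ near
$(0,0)$, define
\[
 \Psi(r,s):=w\Big(t\mapsto q\big(f(x)+r\chi(t)L(s\chi(t)v)v\big)\Big).
\]
This is smooth, and
\[
 \Psi(s,s)=W_{q\circ f}(x,sv),\qquad\Psi(r,0)=W_q(f(x),r\,df_xv),\qquad\Psi(0,s)=e.
\]
By the chain rule,
$\omega_{q\circ f}(x)v=\partial_r\Psi(0,0)+\partial_s\Psi(0,0)=\omega_q(f(x))\,df_xv$.
\end{proof}

\section{Classifying principal bundles}\label{se:classify}

\subsection{The join of a principal bundle}

Let $Q$ be the total space of a principal $G$-bundle, and assume that it is non-empty.
As in~\cite{CW}, $\Delta^\omega$ denotes the space of finitely supported sequences
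$(t_i)_{i\in\N}$ of non-negative reals with sum $1$. Its plots are the families with
smooth coordinates of which, locally, all but finitely many vanish. Let $JQ$ be the
quotient of $\Delta^\omega\times\prod_\N Q$ obtained by forgetting $x_i$ when $t_i=0$.
We write its points as $[t_i,x_i]$ and let $G$ act diagonally on the $x_i$. The
coordinate $t_i$ is smooth and invariant, and $x_i:\{t_i>0\}\to Q$ is smooth and
equivariant. For $Q=G$, this is the space $EG$ of~\cite{CW}.

\begin{de}
A principal $G$-bundle $P\to B$ is \dfn{$Q$-numerable} if there is a smooth partition
of unity $\{\rho_i\}$ on $B$ such that the restriction of $P$ to each $\{\rho_i>0\}$ has
an equivariant map to $Q$.
\end{de}

\begin{prop}\label{prop:join}\
\begin{enumerate}
\item $JQ\to JQ/G$ is a $Q$-numerable principal $G$-bundle.
\item A principal $G$-bundle $P$ has an equivariant map to $JQ$ if and only if it is
$Q$-numerable.
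\item Any two equivariant maps from a $G$-space to $JQ$ are equivariantly homotopic, and
$JQ$ is smoothly contractible.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The action is smooth and free. Over $\{t_i>0\}$, the division is
$(x,y)\mapsto\delta(x_i,y_i)$, so it is smooth, and the bundle is principal. At each
point some $t_i$ exceeds $2^{-i-1}$, so the functions $\psi_i:=\phi(t_i-2^{-i-1})$ have
no common zero. A point with $t_i=0$ for $i>N$ lies in the set where $t_i<2^{-i-1}$ for
all $i>N$. This set is $D$-open, by the description of the plots of $\Delta^\omega$, and
$\psi_i$ vanishes on it for $i>N$. So the $\psi_i$ can be normalized to a smooth
partition of unity, and $x_i$ is an equivariant map to $Q$ over $\{\psi_i>0\}$.

(2) Pullbacks of $Q$-numerable bundles are $Q$-numerable, which gives one direction.
For the other, take $\mu_n$ and $W_n$ from Lemma~\ref{lem:partition}. The given maps to
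$Q$ combine to give equivariant maps $h_n:P|_{W_n}\to Q$. Send $x\in P$ to
$[\mu_n(\pi x),h_n(x)]$, ignoring $h_n(x)$ where it is undefined. Near any point of $B$,
only finitely many $\mu_n$ are non-zero, and for each $n$ either the point is in $W_n$
or $\mu_n$ vanishes nearby. Putting a constant in the unused positions gives a local
smooth lift to $\Delta^\omega\times\prod Q$. So our equivariant function is smooth.

(3) An injection $a:\N\to\N$ induces an equivariant map $a_*:JQ\to JQ$, which moves the
entry in position $i$ to position $a(i)$. For two injections $a$ and $b$, the convex
combination $(1-s)a_*x+s\,b_*y$ makes sense, and is smooth and equivariant, in two
cases: when $a$ and $b$ have disjoint images, and when $x=y$ and $a(i)=b(i')$ implies
$i=i'$.

Let $a_n(i):=i$ for $i\leq n$ and $a_n(i):=2i-n$ for $i\geq n$. The second case applies
to $a_{n+1}$ and $a_n$. Define a homotopy which is the identity for $t\leq0$, is
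$(a_0)_*$ for $t\geq1$, and for $t\in[\frac1{n+2},\frac1{n+1}]$ moves linearly from
$(a_{n+1})_*$ to $(a_n)_*$, reparametrized using $\chi$. On points with $t_i=0$ for
$i>N$, it is the identity for $t\leq1/(N+1)$, so it is smooth. Now let $b(i):=2i+1$.
Using the first case twice, we get equivariant homotopies
\[
 h_0\simeq(a_0)_*h_0\simeq b_*h_1\simeq(a_0)_*h_1\simeq h_1
\]
for any equivariant maps $h_0,h_1$ into $JQ$ with the same domain. To contract $JQ$,
apply this to the maps $(x,g)\mapsto xg$ and $(x,g)\mapsto zg$ on $JQ\times G$, for a
fixed $z\in JQ$, and restrict to $g=e$.
\end{proof}

Equivariant homotopies descend to the base spaces, so (3) has the following consequence.

\begin{cor}\label{cor:injective}
If $f_0,f_1:B\to JQ/G$ have isomorphic pullbacks, then $f_0\simeq f_1$.
\end{cor}

\subsection{Classification up to isomorphism}

Fix a cardinal $\kappa\geq1$. Up to equivariant diffeomorphism, the principal
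$G$-bundles whose base is non-empty and has at most $\kappa$ points form a set. Choose
one from each class. Let $R_\kappa$ be their disjoint union, and let $Q_\kappa$ be the
disjoint union of those which are homotopy invariant.

\begin{de}
Put $E_\kappa G:=JQ_\kappa$ and $B_\kappa G:=E_\kappa G/G$. A bundle is
\dfn{$\kappa$-numerable} if it is $Q_\kappa$-numerable, and $\Prin_G^\kappa(B)$ is the
set of isomorphism classes of such bundles over $B$.
\end{de}

Since $Q_1=G$, we have $B_1G=BG$.

\begin{thm}\label{thm:main}
Let $G$ be any diffeological group and $B$ any diffeological space.
\begin{enumerate}
\item Pullback gives a natural bijection $[B,B_\kappa G]\to\Prin_G^\kappa(B)$.
\item We have
$\Prin_G^D(B)=\Prin_G^1(B)\subseteq\Prin_G^\kappa(B)\subseteq\Prin_G^h(B)$,
and the last inclusion is an equality if $|B|\leq\kappa$.
\item Every natural transformation $[-,X]\to\Prin_G(-)$ takes values in
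$\Prin_G^\kappa$ for some $\kappa$.
\end{enumerate}
\end{thm}

\begin{proof}
We start with (2). A bundle has an equivariant map to $G$ exactly when it is trivial,
so the first equality follows from Lemma~\ref{lem:partition}. The first inclusion holds
because $G\subseteq Q_\kappa$. By Lemma~\ref{lem:transport}, $Q_\kappa$ and its
pullbacks are homotopy invariant, so Proposition~\ref{prop:local} gives the second
inclusion. If $0<|B|\leq\kappa$, then a homotopy invariant bundle over $B$ is one of the
summands of $Q_\kappa$, and so it is $\kappa$-numerable.

For (1), $E_\kappa G$ is $\kappa$-numerable and hence homotopy invariant, so pullback is
well-defined on homotopy classes. It is surjective by Proposition~\ref{prop:join}(2) and
injective by Corollary~\ref{cor:injective}.

For (3), let $E\to X$ be the image of the class of the identity map. By naturality, the
class of $f$ is sent to $f^*E$, so $E$ is homotopy invariant. By (2), $E$ and its
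pullbacks are $\kappa$-numerable when $\kappa\geq|X|$.
\end{proof}

Since (1) holds for every $B$, it determines $B_\kappa G$ up to smooth homotopy
equivalence. Combining the theorem with Proposition~\ref{prop:covering} and
Theorem~\ref{thm:connection}, we obtain:

\begin{cor}\label{cor:lie}
Let $|B|\leq\kappa$. If $G$ is discrete, then $[B,B_\kappa G]\cong\Prin_G(B)$. If $G$ is
a regular Lie group, then $[B,B_\kappa G]$ is in natural bijection with the set of
isomorphism classes of principal $G$-bundles over $B$ that admit a connection form.
\end{cor}

\begin{ex}
Let $T:=\R/\Lambda$ with $\Lambda=\Z+\theta\Z$ and $\theta$ irrational. Its
$D$-topology is indiscrete, so $[T,BG]$ is a point for every $G$. In contrast,
$[T,B_\cc\R]\cong\R$.

Indeed, an $\R$-bundle with a connection has a horizontal section after pullback to
$\R$. So it is the quotient of $\R\times\R$ by an action
$(x,r)\mapsto(x+\lambda,r+c(\lambda))$, with $c\in\Hom(\Lambda,\R)$. Each such quotient
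is an extension of the covering $\R\to T$, so it is homotopy invariant. Two
homomorphisms give isomorphic bundles exactly when their difference has the form
$\lambda\mapsto f(x+\lambda)-f(x)$ with $f$ smooth. In that case $f'$ is
$\Lambda$-invariant, hence constant. So $[T,B_\cc\R]$ is the quotient of
$\Hom(\Lambda,\R)\cong\R^2$ by the multiples of the inclusion.
\end{ex}

\subsection{Classification up to concordance}

Two principal $G$-bundles over $B$ are \dfn{concordant} if they are isomorphic to the
restrictions to $B\times\{0\}$ and $B\times\{1\}$ of a principal $G$-bundle over
$B\times\R$. The next proof shows that this is an equivalence relation, and we write
$\Conc_G(B)$ for the set of classes. Put $C_\kappa G:=JR_\kappa/G$.

\begin{thm}\label{thm:concordance}
If $\kappa\geq\cc$ and $|B|\leq\kappa$, then pullback gives a natural bijection
$[B,C_\kappa G]\to\Conc_G(B)$.
\end{thm}

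\begin{proof}
Every bundle over $B$ or over $B\times\R$ maps equivariantly to $R_\kappa$, and so is a
pullback of $JR_\kappa$. Homotopic maps have concordant pullbacks. Conversely, suppose
that the pullbacks along $f_0$ and $f_1$ are concordant. The concordance is the pullback
along some $F:B\times\R\to C_\kappa G$, and Corollary~\ref{cor:injective} gives
$f_0\simeq F(\cdot,0)\simeq F(\cdot,1)\simeq f_1$.
\end{proof}

Over many bases, Milnor's space itself will do. Let $\mathcal W$ be the class of spaces
having the smooth homotopy type of a cofibrant object in Kihara's model structure. It
contains paracompact Hilbert manifolds and many manifolds of maps. For
$B\in\mathcal W$, a map inducing isomorphisms on all smooth homotopy groups induces a
bijection on $[B,-]$. See~\cite[Sections~1.3, 4 and~11]{K1} for these facts.

\begin{cor}
If $B\in\mathcal W$, then $[B,BG]\cong\Conc_G(B)$. That is, every principal $G$-bundle
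over $B$ is concordant to a $D$-numerable one, which is unique up to isomorphism.
\end{cor}

\begin{proof}
Take $\kappa\geq\max(|B|,\cc)$. The inclusion $G\subseteq R_\kappa$ induces a map of
principal $G$-bundles $EG\to JR_\kappa$, and both total spaces are contractible. By the
long exact sequence~\cite[8.21]{I}, $BG\to C_\kappa G$ induces isomorphisms on all
smooth homotopy groups. So $[B,BG]\cong[B,C_\kappa G]\cong\Conc_G(B)$.
\end{proof}

\section{There is no classifying space for bases of every size}\label{se:no}

The idea of this section is to build a base containing so many copies of a given bundle
that any function from it to a given set is constant on one of the copies. The copies
overlap in an inessential way, and the following lemma glues them together. The
parameter space $T$ will be a point or $\R$.

\begin{lem}\label{lem:glue}
Let $P\to A\times T$ be a principal $G$-bundle. Let $Y$ be a set covered by the images
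of functions $j_\alpha:A\to Y$, and let $\sigma_\alpha:A\times T\to P$ be set-theoretic
sections which are smooth on each $\{a\}\times T$. Assume that, whenever $p$ and $q$ are
plots of $A$ on a connected domain with $j_\alpha p=j_\beta q$, either $p$ and $q$ are
constant, or $p=q$ and $\sigma_\alpha=\sigma_\beta$. Give $Y$ the final diffeology for
the $j_\alpha$, and give $P':=Y\times T\times G$ the final diffeology for the functions
\[
 \jj_\alpha:P\to P',\qquad\sigma_\alpha(a,t)g\mapsto(j_\alpha(a),t,g).
\]
Then $P'\to Y\times T$ is a principal $G$-bundle, and $\jj_\alpha$ is an equivariant map
covering $j_\alpha\times1$.
\end{lem}

\begin{proof}
The plots of $Y$ and $P'$ are locally of the form $j_\alpha p$ and $\jj_\alpha r$, for
plots $p$ of $A$ and $r$ of $P$. It follows that the action on $P'$ is smooth and that
the projection is a subduction. To see that the division is smooth, consider plots
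$\jj_\alpha r$ and $\jj_\beta r'$, on a connected domain, with the same projection.
Write $r=\sigma_\alpha(p,t)g$ and $r'=\sigma_\beta(q,t)g'$, where $p$, $q$ and $t$ are
plots and $g$ and $g'$ are functions to $G$. We must show that $g^{-1}g'$ is smooth. If
$p$ and $q$ are constant, then $\sigma_\alpha(p,t)$ and $\sigma_\beta(q,t)$ are plots,
so $g$ and $g'$ are both smooth. Otherwise, $p=q$ and $\sigma_\alpha=\sigma_\beta$, so
$g^{-1}g'=\delta(r,r')$.
\end{proof}

Let $A$ be non-empty, regard a cardinal $\lambda\geq1$ as an ordinal, and let
$A^\lambda$ be the set of functions $\lambda\to A$. A \dfn{transversal} of level
$\xi<\lambda$ is a function $j:A\to A^\lambda$ such that the restriction $j(a)|_\xi$ is
independent of $a$, and $j(a)(\xi)=a$ for all $a$.

\begin{lem}\label{lem:ramsey}
Every function $c:A^\lambda\to\lambda$ is constant on the image of some transversal.
\end{lem}

\begin{proof}
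Suppose not. We define $x\in A^\lambda$ by recursion. Given $x|_\xi$, there is an
$a\in A$ such that no $y$ with $y|_\xi=x|_\xi$ and $y(\xi)=a$ has $c(y)=\xi$. Otherwise,
choosing such a $y$ for each $a$ would give a transversal on which $c$ is constant. Put
$x(\xi):=a$. The resulting $x$ satisfies $c(x)\neq\xi$ for every $\xi<\lambda$, which is
absurd.
\end{proof}

The transversals cover $A^\lambda$. Suppose that $jp=j'q$, where $j$ and $j'$ are
transversals of levels $\xi\leq\xi'$. If $\xi=\xi'$, then $p=q$. If $\xi<\xi'$, then
$p(u)=j'(q(u))(\xi)$ is constant, and hence so is $q$, since $j'$ is injective. So
Lemma~\ref{lem:glue} applies to the family of all transversals, with a single section
$\sigma$. We denote the resulting bundle by
\[
 P(\sigma,\lambda)\to A^\lambda\times T.
\]
From now on, $A^\lambda$ has the diffeology given by that lemma.

\begin{thm}\label{thm:indiscrete}
The following are equivalent for a diffeological group $G$.
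\begin{enumerate}
\item $G$ is indiscrete.
\item Every principal $G$-bundle is trivial.
\item There is a space $X$ with $[B,X]\cong\Prin_G^h(B)$, naturally in all $B$.
\item There is a principal $G$-bundle $E$ of which every homotopy invariant principal
$G$-bundle is a pullback.
\end{enumerate}
\end{thm}

\begin{proof}
If $G$ is indiscrete, then any set-theoretic section of a principal bundle is smooth,
because along a plot it differs from a local smooth lift by a function to $G$. So (1)
implies (2). If (2) holds, then (3) holds with $X$ a point. If (3) holds, then the
bundle corresponding to the identity of $X$ satisfies (4).

Assume (4), and let $f:U\to G$ be any function on a non-empty open subset of $\R^n$.
Write $G^d$ for $G$ with the discrete diffeology. Consider the trivial $G^d$-bundle
$P:=U\times G^d$, with $T$ a point, $\sigma(u):=(u,f(u))$ and $\lambda:=|E|$. By
Proposition~\ref{prop:covering} and Lemma~\ref{lem:transport}, the extension of
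$P(\sigma,\lambda)$ to $G$ is homotopy invariant, so it maps equivariantly to $E$. This
gives a $G^d$-equivariant map $\psi:P(\sigma,\lambda)\to E$. By Lemma~\ref{lem:ramsey},
there are a transversal $j$ and a point $z\in E$ with $\psi(j(u),e)=z$ for all $u$. Now
$r(u):=\psi(\jj(u,e))$ is a plot of $E$, and
\[
 r(u)f(u)=\psi(\jj(\sigma(u)))=\psi(j(u),e)=z.
\]
So $f=\delta(r,z)$ is smooth, which proves (1).
\end{proof}

In particular, if $G$ is not indiscrete, then the classes $\Prin_G^\kappa$ never
stabilize as $\kappa$ grows, and Theorem~\ref{thm:main} is a strict extension
of~\cite[Theorem~5.10]{CW}.

\begin{thm}\label{thm:component}
Every principal $G$-bundle is homotopy invariant if and only if $G_0$ is indiscrete.
\end{thm}

\begin{proof}
One direction is Proposition~\ref{prop:covering}. For the other, let $f:U\to G_0$ be any
function, with $U$ as above. For each $u$, choose a smooth path $f_u$ from $e$ to
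$f(u)$. Take $T:=\R$, $P:=U\times\R\times G$, $\sigma(u,t):=(u,t,f_u(t))$ and
$\lambda:=|G|$. The section $y\mapsto(y,0,e)$ of $P(\sigma,\lambda)$ over
$U^\lambda\times\{0\}$ is smooth, since its composite with a transversal $j$ is
$u\mapsto\jj(u,0,e)$. By homotopy invariance, the bundle is also trivial over
$U^\lambda\times\{1\}$, so there it has an equivariant map $\psi$ to $G$. Choose a
transversal $j$ for which $\psi(j(u),1,e)$ has a constant value $z$. Then
$\psi(\jj(u,1,e))f(u)=z$, so $f$ is smooth.
\end{proof}

So for a Lie group $G$ of positive dimension, there are always principal bundles which
are not homotopy invariant. Next we show that weakening the equivalence relation on
bundles does not help to remove the cardinal.

\begin{thm}\label{thm:rigid}
Let $c:\Prin_G(-)\to[-,X]$ be a natural transformation defined on all diffeological
spaces. Then $c(P)=c(A\times G)$ for every principal $G$-bundle $P\to A$.
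\end{thm}

\begin{proof}
We may assume that $A$ is non-empty. Take $T$ to be a point, $\sigma$ any set-theoretic
section of $P$, and $\lambda\geq|X|$. Let $f:A^\lambda\to X$ represent
$c(P(\sigma,\lambda))$, and choose a transversal $j$ with $fj$ constant, say equal to
$x$. Since $j^*P(\sigma,\lambda)\cong P$, the class $c(P)$ contains the constant map at
$x$. Restricting to a point of $A$ shows that $x$ represents $c(G\to*)$. Pulling back
along $A\to*$ shows that the same constant map represents $c(A\times G)$.
\end{proof}

\begin{cor}\label{cor:no-concordance}
There is a space $X$ with $[B,X]\cong\Conc_G(B)$, naturally in all $B$, if and only if
every principal $G$-bundle is concordant to a trivial bundle.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:rigid} to the composite $\Prin_G\to\Conc_G\cong[-,X]$. For the
converse, take $X$ to be a point.
\end{proof}

This condition fails as soon as some finite-dimensional manifold $M$ carries a
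non-trivial $G$-bundle, because bundles over $M\times\R$ are $D$-numerable.

The space $B_\kappa G$ is made by collecting all bundles of a given size. The last
result of this section shows that no model can be much smaller.

\begin{prop}\label{prop:size}
Let $G$ be a non-trivial, second-countable, finite-dimensional Lie group. Then
$|B_\cc G|\leq2^{2^\cc}$. If every homotopy invariant $G$-bundle over a base with at
most $\cc$ points is a pullback of $E\to X$, then $|X|^\cc\geq2^{2^\cc}$. In particular,
$|X|>2^\cc$.
\end{prop}

\begin{proof}
There are at most $2^{2^\cc}$ diffeologies, and at most $2^\cc$ actions of $G$, on a set
with at most $\cc$ points. This gives the upper bound.

For the lower bound, let $I$ be the set of $\Q$-periodic functions
$\alpha:\R\to\{0,1\}$, so $|I|=2^\cc$. Let $Y:=\R\times\{0,1\}$ and
$j_\alpha(a):=(a,\alpha(a))$. If $j_\alpha p=j_\beta q$ on a connected domain, then
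$p=q$. If also $\alpha\neq\beta$, then the image of $p$ is an interval missing a coset
of $\Q$, so $p$ is constant. Fix a non-smooth function $f:\R\to G$. For $S\subseteq I$,
apply Lemma~\ref{lem:glue} to $\R\times G^d\to\R$, with $\sigma_\alpha(a):=(a,f(a))$ for
$\alpha\in S$ and $\sigma_\alpha(a):=(a,e)$ otherwise. We get a $G^d$-bundle $P_S$ with
underlying set $Y\times G$.

As in the proof of Theorem~\ref{thm:indiscrete}, there is an equivariant function
$\psi_S:Y\times G\to E$ which is smooth on $P_S$. Suppose that $\psi_S=\psi_{S'}=\psi$
and $\alpha\in S\setminus S'$. Then $a\mapsto\psi(j_\alpha(a),e)f(a)^{-1}$ and
$a\mapsto\psi(j_\alpha(a),e)$ are both plots of $E$, so $f$ is smooth, a contradiction.
Hence the $\psi_S$ are distinct, and
$2^{2^\cc}\leq|E|^\cc\leq|X|^\cc\cdot2^\cc$. The claims follow.
\end{proof}

\section{Classifying diffeological bundles and vector bundles}\label{se:vb}

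By~\cite[Theorems~6.1 and~7.7]{CW}, diffeological bundles with fiber $F$ correspond
bijectively to principal $\Diff(F)$-bundles, and vector bundles with fiber $V$
correspond bijectively to principal $\GL(V)$-bundles, naturally in the base. Homotopy
invariance and concordance are defined using only pullbacks and isomorphisms. So
Theorems~\ref{thm:main} and~\ref{thm:concordance} give:

\begin{thm}
Let $\kappa\geq\cc$ and $|B|\leq\kappa$. Then $[B,B_\kappa\Diff(F)]$ is in natural
bijection with the isomorphism classes of homotopy invariant diffeological bundles over
$B$ with fiber $F$, and $[B,C_\kappa\Diff(F)]$ with the concordance classes of all
diffeological bundles over $B$ with fiber $F$. The same holds for vector bundles with
fiber $V$, using the group $\GL(V)$.
\end{thm}

\appendix
\section{A bundle over Hilbert space that is not locally trivial}\label{se:hilbert}

Banach spaces are given the diffeology of smooth maps in the usual sense. Let $c_{00}$
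be the space of finitely supported real sequences, and let $\mathcal S$ be the Fr\'echet
space of rapidly decreasing ones. For $y\in c_{00}$, put
\[
 \Phi(y):=\sum_ny_n\log|y_n|-\Big(\sum_ny_n\Big)\log\Big|\sum_ny_n\Big|,
\]
with $0\log0=0$. Ribe~\cite{R} (see also~\cite[Chapter~5]{KPR}) showed that
\[
 \|(r,y)\|:=|r-\Phi(y)|+\|y\|_1
\]
is a quasi-norm on $\R\oplus c_{00}$. The completion $Z$ is a quasi-Banach space, and
the projection extends to a continuous open linear surjection $\pi:Z\to\ell^1$ with
kernel $\R$. By the Aoki--Rolewicz theorem~\cite[Chapter~1]{KPR}, $Z$ has an equivalent
$p$-norm for some $0<p\leq1$. So for any bounded sequence $(z_k)$ in $Z$, the formula
$a\mapsto\sum_ka_kz_k$ defines a continuous linear map $\mathcal S\to Z$.

We declare the plots of $Z$ to be the functions which locally have the form $L\circ a$,
with $a:U\to\mathcal S$ smooth and $L:\mathcal S\to Z$ continuous and linear. Since
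$\mathcal S\cong\mathcal S\times\mathcal S$, plots are closed under sums and
differences. Smooth maps into finite-dimensional subspaces are plots.

\begin{lem}
The map $\pi:Z\to\ell^1$ is a principal $\R$-bundle.
\end{lem}

\begin{proof}
The action and the projection are smooth. A plot of $\ell^1$ agrees locally with a
periodic smooth map, and so has a Fourier expansion $\sum_k\epsilon_k(u)y_k$. Here the
$\epsilon_k$ are the real trigonometric monomials in order of frequency, and
$\|y_k\|_1$ is rapidly decreasing. Choose a bounded sequence $(z_k)$ with
$\|y_k\|_1\,\pi(z_k)=y_k$. The map $u\mapsto(\epsilon_k(u)\|y_k\|_1)_k$ to $\mathcal S$
is smooth, so $\sum_k\epsilon_k(u)\|y_k\|_1z_k$ is a plot of $Z$ lifting the given one.
Thus $\pi$ is a subduction.

The difference of two plots with the same projection is locally $L\circ a$, where $a$
takes values in the closed subspace $\ker(\pi L)$. On this subspace, $L$ is a continuous
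linear functional with values in $\ker\pi=\R$. So $L\circ a$ is a smooth real-valued
function, and the division is smooth.
\end{proof}

\begin{thm}\label{thm:hilbert}
For $G=\R$ and for $G=U(1)$, there is a non-trivial principal $G$-bundle over $\ell^2$.
It is not homotopy invariant, has no connection form, and is not locally trivial.
\end{thm}

\begin{proof}
Let $P$ be the pullback of $Z$ along the smooth map $m:\ell^2\to\ell^1$ given by
$m(x):=(x_n^2)_n$. Suppose that $P$ is trivial, so that $m$ has a smooth lift
$\sigma:\ell^2\to Z$. For $x\in c_{00}$, write $\sigma(x)=(g(x),m(x))$. On each
$\R^n\subseteq c_{00}$, the function $x\mapsto(0,m(x))$ is another smooth lift, so $g$
is smooth there. Hence, for $x\in c_{00}$,
\[
 H(x):=\lim_{t\to0}\frac{\sigma(tx)+\sigma(-tx)-2\sigma(0)}{2t^2}=(b(x),m(x)),
\]
where $b$ is a quadratic form on $c_{00}$.

We claim that $H$ is bounded on the unit vectors of $c_{00}\subseteq\ell^2$. If not,
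choose unit vectors $v_k\in c_{00}$ with $\|H(v_k)\|\geq k4^k$. By the special curve
lemma~\cite[2.8]{KM}, there is a smooth curve $\gamma$ in $\ell^2$ with
$\gamma(1/k)=2^{-k}v_k$. Near $(0,0)$, the plot $(u,t)\mapsto\sigma(t\gamma(u))$ has the
form $L\circ a$. So for large $k$,
\[
 4^{-k}H(v_k)=H(\gamma(1/k))=\tfrac12L\big(\partial_t^2a(1/k,0)\big).
\]
The right side converges in $Z$ and the left side is unbounded. This proves the claim.

So there is a constant $M$ with $|b(x)-\Phi(m(x))|\leq M\|x\|_2^2$ on $c_{00}$. For the
basis vectors, this gives $|b(e_i)|\leq M$. For $x=\sum_{i=1}^n\pm e_i$, it gives
$|b(x)+n\log n|\leq Mn$. The average of $b(x)$ over all choices of signs is
$\sum_ib(e_i)$, so $n\log n\leq2Mn$ for all $n$. This is impossible, so $P$ is
non-trivial.

Now consider the $U(1)$-bundle $P/\Z$. If it had a section, then the pullback of the
covering $P\to P/\Z$ along this section would be trivial, by
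Proposition~\ref{prop:covering} and the contractibility of $\ell^2$. So $P$ would have a
section. Hence $P/\Z$ is non-trivial too.

Since $\ell^2$ is smoothly contractible, neither bundle is homotopy invariant, and by
Theorem~\ref{thm:connection} neither has a connection form. The $D$-topology of $\ell^2$
is the norm topology, and every open cover has a subordinate smooth partition of
unity~\cite[4.11 and Section~16]{KM}. So a locally trivial bundle over $\ell^2$ is
$D$-numerable, and therefore homotopy invariant.
\end{proof}

\end{document}
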